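\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand\p{\mathcal{P}}
\newcommand\ZZ{\mathbb{Z}}

\title{Short Proofs for Fractional Separation Dimension of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it fractional separation dimension} $\pi_f(G)$ of a graph $G$ is the
infimum of $\ell/t$ over lists of $\ell$ vertex orderings in which each pair of
nonincident edges is separated at least $t$ times. Loeb and West proved that
$\pi_f(G)\le3$, with equality exactly when $G$ contains $K_4$. For the other
$n$-vertex graphs they obtained a gap of order $n^{-4}$ below $3$. We give a
simpler proof that yields a larger gap: put two nonadjacent vertices first and
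last, and shuffle the rest.

Separate short arguments show that the true order of the smallest gap is
$1/n$, prove the circular version of the theorem, and compute $\pi_f$ for all
complete bipartite graphs. In particular, we obtain a direct proof that
$\pi_f(K_{m,m})=\pi_f(K_{m+1,m})=\frac{3m}{m+1}$, and we confirm the conjecture
of Loeb and West that these graphs maximize $\pi_f$ among bipartite graphs of
the same order.
\end{abstract}

\section{Introduction}

A linear ordering of the vertices of a graph $G$ \emph{separates} two disjoint
vertex pairs when one pair lies entirely before the other. Write $\p$ for the
set of pairs of nonincident edges of $G$. An \emph{$(\ell:t)$-covering} is a
list of $\ell$ orderings, not necessarily distinct, that separates each member
of $\p$ at least $t$ times. The \emph{separation dimension} $\pi(G)$ is the
least $\ell$ for which an $(\ell:1)$-covering exists, and the \emph{fractional
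separation dimension} $\pi_f(G)$ is the infimum of $\ell/t$ over all
$(\ell:t)$-coverings. Neither parameter increases on passing to a subgraph.
Both are $0$ when $\p$ is empty, so we assume that $\p\ne\emptyset$; thus $G$
has at least four vertices.

Basavaraju, Chandran, Golumbic, Mathew, and Rajendraprasad~\cite{BCGMR} defined
separation dimension and showed that $\pi(K_n)$ has order $\log n$. Their upper
bound rests on the fact that a uniformly random ordering separates a given pair
with probability $\frac13$. Scott and Wood~\cite{SW} bounded $\pi(G)$ linearly
in the maximum degree, and Yuster~\cite{Y} studied lists that separate all
pairs equally often.

The fractional parameter is due to Loeb and West~\cite{LW}. (We refer
throughout to the arXiv version of their paper.) Their main theorem
\cite[Theorems 1.1 and 3.1]{LW} says that $\pi_f(G)=3$ when $K_4\subseteq G$,
while every other $n$-vertex graph satisfies
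$\pi_f(G)\le3\bigl(1-12n^{-4}+O(n^{-5})\bigr)$. The second assertion is the
substantial one, and theirs is the only earlier proof of it that we know. For
each $4$-set of vertices, they replace the orderings that begin with that set
by a specially weighted list, chosen according to a missing edge. They then
check the effect of the replacement on pairs having four, three, or fewer
vertices in the set.

We keep their plan of using a missing edge to improve on the uniform
distribution, but we use it differently: its two vertices go to opposite ends
of the ordering. Symmetry then shows that no pair is harmed, so there are no
weights to choose and no lists to inspect. The result below contains their
theorem, since $n^{-2}>12n^{-4}$ for $n\ge4$. The proof uses only the
definitions; the easy case $K_4\subseteq G$ is handled as in~\cite{LW}.

\begin{theorem}\label{main}
Let $G$ be an $n$-vertex graph. If $K_4\subseteq G$, then $\pi_f(G)=3$.
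Otherwise, $\pi_f(G)\le3\left(1-\frac1{n^2}\right)$.
\end{theorem}

\begin{proof}
A set of four vertices has three \emph{splits} into two pairs, and each
ordering separates exactly one of them. A split is determined by the partner of
any one vertex. Hence if a random ordering treats three of the four vertices
symmetrically, then it separates each split with probability $\frac13$. In
particular, the list of all orderings gives $\pi_f(G)\le3$. The three splits of
a copy of $K_4$ all lie in $\p$, which forces $\ell\ge3t$ in every
$(\ell:t)$-covering when $K_4\subseteq G$.

Suppose that $K_4\not\subseteq G$, and let $N$ be the number of pairs of
nonadjacent vertices. Choose one such pair $\{u,v\}$ uniformly at random. Put
$u$ first and $v$ last, with the other vertices between them in uniformly
random order. Fix nonincident edges $ab$ and $cd$, and condition on $u$ and
$v$.

If at most one of $u,v$ lies in $\{a,b,c,d\}$, then at least three of these
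four vertices are shuffled, so the edges are separated with probability
$\frac13$. If both lie in $\{a,b,c,d\}$, then they belong to different edges,
say $u=a$ and $v=c$. Now the edges are separated exactly when $b$ precedes $d$,
which has probability $\frac12$.

Since $\{a,b,c,d\}$ is not a clique, the second case has probability at least
$\frac1N$. Thus each member of $\p$ is separated by at least the fraction
$\frac13+\frac1{6N}$ of our $N(n-2)!$ equally likely orderings. This gives
$\pi_f(G)\le3\bigl(1-\frac1{2N+1}\bigr)$, and $2N+1\le n^2$.
\end{proof}

The remaining sections treat the results that accompany this theorem
in~\cite{LW}. Section~\ref{sec:random} records two standard facts for later
use. In Section~\ref{sec:gap}, we improve the bound for $K_4$-free graphs to
$3-\frac3{2n+1}$ by shuffling the edges of a matching as blocks.

Loeb and West showed that bipartite graphs can have values arbitrarily close to
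$3$, by proving $\pi_f(K_{m,m})=\pi_f(K_{m+1,m})=\frac{3m}{m+1}$. They expressed
the hope for a direct proof of this formula. We give one in
Section~\ref{sec:bip}. The same count determines $\pi_f(K_{r,s})$ for all $r$
and $s$, and it proves their conjecture \cite[Conjecture 1.4]{LW} that no
bipartite $n$-vertex graph has a larger value than
$K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$.

Let $f(n)$ be the largest value of $\pi_f$ on $K_4$-free graphs with $n$
vertices. Together, Sections~\ref{sec:gap} and~\ref{sec:bip} yield
\[
\frac3{2n+1}\le 3-f(n)\le\frac6{n+1}.
\]
We do not settle \cite[Conjecture 1.5]{LW}, which proposes that
$K_{1,\lfloor(n-1)/2\rfloor,\lceil(n-1)/2\rceil}$ attains $f(n)$ for $n\ge10$.
A first step would be to find the right constant.

\begin{question}
Does $n(3-f(n))$ converge, and if so, what is its limit?
\end{question}

Section~\ref{sec:circ} concerns circular orderings. There we place nonadjacent
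vertices at opposite ends of a diameter. This proves the circular version of
the main theorem \cite[Theorem 7.4]{LW}, with a gap of order $1/n$ in place of
$n^{-4}$.

\section{Random Orderings and Symmetry}\label{sec:random}

Both facts in this section are instances of general results on fractional
covering; see Scheinerman and Ullman~\cite[Chapter 1]{SU} or
\cite[Section 2]{LW}. We include the brief proofs.

\begin{prop}\label{random}
If a random ordering separates each member of $\p$ with probability at least
$p$, where $p>0$, then $\pi_f(G)\le1/p$.
\end{prop}

\begin{proof}
There are finitely many orderings. If their probabilities are rational, then
list each with multiplicity proportional to its probability. The general case
follows by approximating the distribution by rational ones.
\end{proof}

\begin{prop}\label{trans}
If the automorphism group of $G$ is transitive on $\p$, then $\pi_f(G)=|\p|/R$,
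where $R$ is the largest number of members of $\p$ that one ordering separates.
\end{prop}

\begin{proof}
Counting separations shows that $\ell R\ge t|\p|$ for every
$(\ell:t)$-covering. Now take an ordering that separates $R$ pairs, and list
its images under all automorphisms. By transitivity, this list separates all
pairs equally often, so it achieves equality.
\end{proof}

\section{The Gap Below the Extremal Value}\label{sec:gap}

The orderings in Theorem~\ref{main} favor only one vertex pair at a time. To
gain another factor of $n$, we work with a whole matching. Scott and
Wood~\cite[Lemma 7]{SW} used orderings in which the endpoints of each edge in a
color class are consecutive. The separation probabilities for shuffled blocks,
which we rederive below, appear in Yuster~\cite[Table 1]{Y}. He averages them
over the parallel classes of an affine plane to obtain exactly $\frac13$ for
$K_n$. When we average over the color classes of $G$ instead, missing edges
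produce a surplus.

\begin{theorem}\label{gap}
Let $G$ be a graph whose edges can be partitioned into $k$ matchings. If
$K_4\not\subseteq G$, then $\pi_f(G)\le3-\frac3{2k+1}$. In particular,
$\pi_f(G)\le3-\frac3{2n+1}$ for every $K_4$-free graph $G$ with $n$ vertices.
\end{theorem}

\begin{proof}
Choose one of the $k$ matchings uniformly at random, and call it $M$. Regard
each edge of $M$ and each vertex missed by $M$ as a block. Order the blocks
uniformly at random, and independently order each edge of $M$ by a fair coin.

Condition on $M$, and let $S$ be a set of four vertices. Pairs from different
splits of $S$ intersect, so the edges of $M$ inside $S$ all belong to one
split. Let $j$ be their number. That split is separated with probability
$\frac13+\frac j3$. Indeed, this is clear for $j\in\{0,2\}$, and for $j=1$
separation fails only when the edge is the middle one of the three blocks
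meeting $S$. By symmetry, each of the other two splits is separated with
probability $\frac13-\frac j6$. Thus nonincident edges $ab$ and $cd$ are
separated with conditional probability
\[
\frac13+\frac{|M\cap\{ab,cd\}|}3-\frac{|M\cap\{ac,ad,bc,bd\}|}6 .
\]
Each edge of $G$ lies in $M$ with probability $\frac1k$, and at most three of
$ac,ad,bc,bd$ are edges. Hence the average of this expression is at least
$\frac13+\frac2{3k}-\frac3{6k}=\frac{2k+1}{6k}$, and Proposition~\ref{random}
applies.

For the last statement, identify $V(G)$ with $\ZZ_n$. Grouping the edges $uv$
by the value of $u+v$ partitions them into $n$ matchings, some possibly empty.
\end{proof}

\section{Complete Bipartite Graphs}\label{sec:bip}

Let $X$ and $Y$ be the parts of $K_{r,s}$, with $|X|=r\ge2$ and $|Y|=s\ge2$.
Put $\alpha=r-1$ and $\beta=s-1$. Permutations of $X$ and of $Y$ act
transitively on $\p$, and $|\p|=2\binom r2\binom s2=\frac12\alpha\beta rs$. By
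Proposition~\ref{trans}, we need only find $R$.

We write the number of separated pairs as a sum whose terms can all be
maximized at once. The summand is the effect of exchanging two consecutive
vertices, which Loeb and West computed in their optimality arguments
\cite[Theorems 3.2 and 6.1]{LW}. The complementary count, of quadruples having
two vertices of one part before two of the other, is the two-sample statistic
of Lehmann~\cite{L}. Formulas for that statistic in terms of ranks are
classical; see Sundrum~\cite{S}.

\begin{lemma}\label{count}
For $K_{r,s}$, we have
$R=\sum_{i=0}^{\alpha}\sum_{j=0}^{\beta}\max\{i\beta-j\alpha,0\}$.
\end{lemma}

\begin{proof}
Fix an ordering $<$, and index the parts so that $x_0<\dots<x_\alpha$ and
$y_0<\dots<y_\beta$. Each member of $\p$ is a split of a set $\{x,x',y,y'\}$
with $x<x'$ in $X$ and $y<y'$ in $Y$. The one separated split of this set lies
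in $\p$ unless $x'<y$ or $y'<x$. Since $y'<x$ implies $y<x'$, the set
contributes exactly $[y<x']-[y'<x]$ separated members of $\p$, where brackets
denote indicators.

A pair $(y_j,x_i)$ serves as $(y,x')$ in $i(\beta-j)$ of these sets and as
$(y',x)$ in $j(\alpha-i)$ of them. Hence the number of separated members of
$\p$ is
\[
\sum_{(i,j)\colon y_j<x_i}(i\beta-j\alpha).
\]
This is at most the stated sum. Equality holds when we place $x_i$ at
$i/\alpha$ and $y_j$ at $j/\beta$ on the real line, breaking ties arbitrarily.
\end{proof}

\begin{theorem}[Loeb and West~\cite{LW}]\label{kmm}
If $m\ge2$, then $\pi_f(K_{m,m})=\pi_f(K_{m+1,m})=\frac{3m}{m+1}$.
\end{theorem}

\begin{proof}
The term $i\beta-j\alpha$ equals $(m-1)(i-j)$ for $K_{m,m}$ and $m(i-j)-i$ for
$K_{m+1,m}$. In both cases it is nonnegative for $j<i$ and nonpositive
otherwise. Summing over $j<i$ gives $R=(m-1)\binom{m+1}3$ for $K_{m,m}$ and
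$R=m\binom{m+2}3-\sum_{i=1}^m i^2=(m+1)\binom{m+1}3$ for $K_{m+1,m}$. The
corresponding values of $|\p|$ are $\frac12m^2(m-1)^2$ and $\frac12m^2(m^2-1)$,
so $|\p|/R=\frac{3m}{m+1}$ for both graphs.
\end{proof}

The sum in Lemma~\ref{count} also has a closed form in general. The case where
$r-1$ divides $s$ is \cite[Theorem 6.1]{LW}.

\begin{theorem}\label{krs}
If $r,s\ge2$ and $g=\gcd(r-1,s-1)$, then
\[
\frac1{\pi_f(K_{r,s})}
=\frac13+\frac{r+s+1}{6rs}+\frac{(r-s)^2-g^2}{6rs(r-1)(s-1)} .
\]
\end{theorem}

\begin{proof}
The terms with $i=0$ contribute nothing to $R$. For $1\le i\le\alpha$, write
$i\beta=h\alpha+\rho$ with integers $h$ and $\rho$ such that $0\le\rho<\alpha$;
note that $h\le\beta$. The nonnegative values of $i\beta-j\alpha$ form an
arithmetic progression from $i\beta$ down to $\rho$, with sum
\[
\frac{(h+1)(i\beta+\rho)}2
=\frac{i^2\beta^2+i\alpha\beta+\rho(\alpha-\rho)}{2\alpha}.
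\]
As $i$ runs from $1$ to $\alpha$, the remainder $\rho$ takes each of the values
$0,g,\dots,\alpha-g$ exactly $g$ times. The terms $\rho(\alpha-\rho)$ therefore
sum to $\frac16\alpha(\alpha^2-g^2)$. We obtain
\begin{align*}
12R&=\beta^2(\alpha+1)(2\alpha+1)+3\alpha\beta(\alpha+1)+\alpha^2-g^2\\
   &=\alpha\beta(2rs+r+s+1)+(r-s)^2-g^2 .
\end{align*}
Dividing by $12|\p|=6\alpha\beta rs$ gives the formula.
\end{proof}

\begin{cor}\label{bipmax}
Let $n\ge4$ and $m=\lfloor n/2\rfloor$. Every bipartite $n$-vertex graph $G$
satisfies $\pi_f(G)\le\frac{3m}{m+1}$, and
$K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$ achieves equality.
\end{cor}

\begin{proof}
By adding edges, we may assume that $G=K_{r,s}$ with $r+s=n$ and $r,s\ge2$.
Theorem~\ref{kmm} gives the statement about equality and covers the case $r=s$.
If $r\ne s$, then $g\le|r-s|$, because $g$ divides $r-s$. Also
$rs\le m\lceil n/2\rceil\le\frac12m(n+1)$. Now Theorem~\ref{krs} yields
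$1/\pi_f(G)\ge\frac13+\frac{n+1}{6rs}\ge\frac13+\frac1{3m}$.
\end{proof}

\section{Circular Separation Dimension}\label{sec:circ}

A circular ordering of $V(G)$ \emph{separates} two disjoint vertex pairs when
the corresponding chords do not cross. Define $\pi_f^\circ(G)$ in the same way
as $\pi_f(G)$, using lists of circular orderings. Proposition~\ref{random}
holds for $\pi_f^\circ$ with the same proof. Loeb and West proved the following
theorem with the bound $\frac32\bigl(1-6n^{-4}+O(n^{-5})\bigr)$ in its second
part, by means of a weighted list of ten orderings of a $4$-set.

\begin{theorem}\label{circ}
Let $G$ be an $n$-vertex graph. If $K_4\subseteq G$, then
$\pi_f^\circ(G)=\frac32$. Otherwise,
$\pi_f^\circ(G)\le\frac32\left(1-\frac1{8n+1}\right)$.
\end{theorem}

\begin{proof}
In any circular ordering, exactly one of the three splits of a $4$-set crosses.
As in~\cite{LW}, the uniform distribution therefore gives
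$\pi_f^\circ(G)\le\frac32$, and a copy of $K_4$ forces $2\ell\ge3t$ in every
$(\ell:t)$-covering.

Suppose that $K_4\not\subseteq G$. Identify $V(G)$ with $\ZZ_n$, choose
$z\in\ZZ_n$ uniformly at random, and let $M$ consist of the pairs of distinct
nonadjacent vertices with sum $z$. These pairs are disjoint. Place each pair in
$M$ on a circle, with one vertex at a uniformly random point and the other
diametrically opposite. Place each remaining vertex at a uniformly random
point, making all the random choices independently. With probability $1$ the
points are distinct and determine a circular ordering.

Fix nonincident edges $ab$ and $cd$, and condition on $M$. If no pair of $M$
lies inside $\{a,b,c,d\}$, then these four points are independent and uniform,
so the edges cross with probability $\frac13$. Otherwise we may assume that
$ac\in M$. The edges now cross exactly when $b$ and $d$ lie on the same side of
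the diameter $ac$, with $d$ nearer to $a$ than $b$ is. This is impossible if
$bd\in M$, and it has probability $\frac14$ if $bd\notin M$.

Since $\{a,b,c,d\}$ is not a clique, it contains a pair of $M$ with probability
at least $\frac1n$. Hence $ab$ and $cd$ are separated with probability at least
$\frac23+\frac1{12n}$, whose reciprocal is the stated bound.
\end{proof}

\end{document}
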